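\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{que}[thm]{Question}
\newtheorem{oque}[thm]{Open Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\B}{\mathcal B}
\newcommand{\sm}{\setminus}
\newcommand{\se}{\subseteq}

\title{\scshape Arbitrary finite minors between twinned matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a finitary matroid, a cofinitary matroid and a third matroid which all have the same finite circuits and the same finite cocircuits. The finite minors of the first two are transversal, but every finite matroid is a minor of the third.

This gives a negative answer to Problem 4.1 of Bowler's lists of open problems about infinite matroids.

Our methods also give an explicit uniform matroid of infinite rank and infinite corank, without any use of the Axiom of Choice.
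\end{abstract}

\section{Introduction}

An infinite matroid, in the sense of Bruhn, Diestel, Kriesell, Pendavingh and Wollan \cite{axioms}, need not be determined by its finite circuits and finite cocircuits. For example, the finite cycle matroid and the topological cycle matroid of a locally finite graph agree on both. The first of these is \emph{finitary}: all its circuits are finite. The second is \emph{cofinitary}: all its cocircuits are finite.

A finitary matroid $M$ and a cofinitary matroid $N$ on the same ground set form a \emph{twinned pair} if they have the same finite circuits and the same finite cocircuits \cite{ubiquity}. A matroid on that ground set lies \emph{between} them if it too has precisely these finite circuits and finite cocircuits.

Twinned matroids have the same finite minors, and one might expect the matroids between them to differ from them only at infinity. This is the subject of the following question.

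\begin{que}[{\cite[Problem 4.1]{problems}}]\label{question}
Let $L$ lie between the twinned matroids $M$ and $N$. Must every finite minor of $L$ be a minor of $M$?
\end{que}

A matroid is \emph{tame} if no circuit meets a cocircuit in an infinite set, and \emph{wild} otherwise \cite{wild}. Bowler and Carmesin \cite{ubiquity} showed that every tame matroid between the two cycle matroids of a locally finite graph is given by a set of ends, and they asked what the tame matroids between a general twinned pair look like. Bowler, Carmesin and Postle \cite{reconstruction} described how matroids, including wild ones, are assembled from trees of $2$-sums and information at the ends.

We show that the answer to Question \ref{question} is no, and that in general there is no restriction at all on the finite minors of $L$.

\begin{thm}\label{main}
There are a finitary matroid $M$ and a matroid $L$ on the same countable set such that
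\begin{enumerate}
\item $M$ and $M^*$ form a twinned pair, and $L$ lies between them;
\item every finite minor of $M$ or $M^*$ is a lattice path matroid;
\item every finite matroid is isomorphic to a minor of $L$.
\end{enumerate}
\end{thm}

In particular, all finite minors of $M$ are transversal and representable over the reals, whereas $L$ has the Fano matroid and the V\'amos matroid as minors. The motivation given in \cite{problems} also mentions the special case in which $M$ and $N$ are binary. We do not settle that case.

Our main tool is a way of assigning integer sizes to certain infinite sets. It also yields a simple example of an object which has so far needed transfinite constructions. A matroid is \emph{uniform} if $B-x+y$ is a base whenever $B$ is a base, $x\in B$ and $y\notin B$. Bowler and Geschke \cite{uniform} constructed infinite self-dual uniform matroids from a fragment of Martin's Axiom, and proved that ZF does not suffice for this. Whether ZFC gives any uniform matroid of infinite rank and corank remained open \cite{problems,truncation} until a recent preprint of OpenAI \cite{openai}, where a self-dual one is built by a recursion of length continuum. Without self-duality, no choice is needed.

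\begin{thm}\label{explicit}
The sets $B$ of positive integers with
\[
\limsup_{n\to\infty}\bigl(|B\cap\{1,\dots,2n\}|-n\bigr)=0
\]
are the bases of a uniform matroid of infinite rank and infinite corank. This is provable in ZF.
\end{thm}

Section \ref{prelim} collects the facts about matroids that we need. In Section \ref{indices} we introduce indices and prove Theorem \ref{explicit}. In Section \ref{strips} we use them to build a twinned pair and many matroids between its members. In Section \ref{planting} we modify one of these so that it has a prescribed finite minor, and deduce Theorem \ref{main}.

\section{Preliminaries}\label{prelim}

We follow \cite{axioms,oxley} in our terminology. We write $X+e$ for $X\cup\{e\}$ and $X-e$ for $X\sm\{e\}$. By \cite{axioms}, a set $\B$ of subsets of $E$ is the set of bases of a matroid precisely when it satisfies the following \emph{base axioms}.
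\begin{itemize}
\item[(B1)] $\B\neq\emptyset$.
\item[(B2)] For $B,B'\in\B$ and $x\in B\sm B'$ there is $y\in B'\sm B$ with $B-x+y\in\B$.
\item[(BM)] If $I\se X\se E$ and $I$ is included in a member of $\B$, then there is a maximal set $J$ such that $I\se J\se X$ and $J$ is included in a member of $\B$.
\end{itemize}
By duality, the bases of a matroid also satisfy the following.
\begin{itemize}
\item[(B2$^*$)] For $B,B'\in\B$ and $y\in B'\sm B$ there is $x\in B\sm B'$ with $B-x+y\in\B$.
\end{itemize}

Call $B\in\B$ \emph{$X$-optimal} if there are no $x\in B\sm X$ and $y\in X\sm B$ with $B-x+y\in\B$. It will be convenient to replace (BM) by the following condition.
\begin{itemize}
\item[(BO)] If $B\in\B$ and $I\se B\cap X$, then some $X$-optimal member of $\B$ includes $I$.
\end{itemize}

\begin{lem}\label{criterion}
$\B$ is the set of bases of a matroid if and only if it satisfies {\rm(B1)}, {\rm(B2)}, {\rm(B2$^*$)} and {\rm(BO)}.
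\end{lem}
\begin{proof}
In a matroid, every base including a maximal independent subset of $X$ is $X$-optimal, so (BO) holds.

For the converse, it suffices to show that if $B$ is $X$-optimal, then $B\cap X$ is maximal in the sense of (BM). If not, there are $y\in X\sm B$ and $B'\in\B$ with $(B\cap X)+y\se B'$. The element $x$ given by (B2$^*$) then lies outside $X$, which contradicts optimality.
\end{proof}

We use two further standard facts \cite{axioms}. First, if $B$ and $B'$ are bases and $B\sm B'$ is finite, then $|B'\sm B|=|B\sm B'|$. Second, the minors of $M$ with ground set $F$ are precisely the matroids whose set of bases has the form
\begin{equation}\label{minor}
\{Z\se F\mid T\cup Z\text{ is a base of }M\},
\end{equation}
where $T\se E\sm F$ is such that this set is nonempty.

Let $S$ be a finite linearly ordered set. Prescribe a number $r$, and lower and upper bounds for some initial segments of $S$. Consider the $r$-element subsets of $S$ whose intersections with these segments have sizes within the bounds. If there are any, they are the bases of a matroid, called a \emph{lattice path matroid}. Lattice path matroids are transversal, and their class is closed under minors, duality and direct sums \cite{lattice1,lattice2}. Transversal matroids are representable over the reals \cite{oxley}.

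\section{First construction: indices}\label{indices}

\begin{dfn}
An \emph{index} on a set $E$ is a function $u$ from the subsets of $E$ to $\mathbb Z\cup\{-\infty,\infty\}$ with the following properties.
\begin{itemize}
\item[(U1)] If $X\se Y$ then $u(X)\le u(Y)$.
\item[(U2)] If $e\notin X$ then $u(X+e)=u(X)+1$.
\item[(U3)] If $I\se X$ and $u(I)\le0\le u(X)$, then $u(Y)=0$ for some $Y$ with $I\se Y\se X$.
\end{itemize}
\end{dfn}

If $u$ is an index then so is its \emph{dual} $u^*$, given by $u^*(X)=-u(E\sm X)$.

Given (U2), to verify (U3) it is enough to find some $Y$ between $I$ and $X$ for which $u(Y)$ is finite. Indeed, if $u(Y)=d>0$, then $Y\sm I$ has at least $d$ elements because $u(I)\le 0$, and we delete $d$ of them. If $u(Y)<0$, we add elements of $X\sm Y$ in the same way. In particular, (U3) only needs to be checked when $u(I)=-\infty$ and $u(X)=\infty$.

\begin{lem}\label{limsup}
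Let $S_1\se S_2\se\cdots$ be finite sets whose union is a countable set $E$, and let $c_1,c_2,\dots$ be integers. Then
\[
u(X)=\limsup_{n\to\infty}\bigl(|X\cap S_n|-c_n\bigr)
\]
defines an index on $E$.
\end{lem}
\begin{proof}
(U1) and (U2) are clear. Let $I\se X$ with $u(I)=-\infty$ and $u(X)=\infty$. Pick $m$ such that $Y=I$ satisfies
\begin{equation}\label{bound}
|Y\cap S_n|\le c_n\quad\text{for all }n\ge m.
\end{equation}
Run through $X\sm I$ in the order of a fixed enumeration of $E$, adding each element to $Y$ unless this would violate (\ref{bound}). Since the $S_n$ are finite, the final set $Y$ satisfies (\ref{bound}). So $u(Y)\le0$, and hence $X\sm Y$ is infinite.

Each $x\in X\sm Y$ was rejected, so it lies in some $S_n$ with $n\ge m$ and $|Y\cap S_n|=c_n$. Finitely many of the $S_n$ cannot cover $X\sm Y$. Thus equality holds in (\ref{bound}) infinitely often, and $u(Y)=0$.
\end{proof}

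Upper and lower limits of more elaborate counting functions are used in \cite{openai} to select bases within a single class modulo sets of density zero. Lemma \ref{limsup} applies to all subsets of $E$ at once.

\begin{proof}[Proof of Theorem \ref{explicit}]
Let $u$ be the index given by $S_n=\{1,\dots,2n\}$ and $c_n=n$, and let $\B$ consist of the sets of index $0$. The set of even numbers is in $\B$. By (U1) and (U2), no member of $\B$ properly includes another, and $B-x+y\in\B$ whenever $x\in B\in\B$ and $y\notin B$. This gives (B2), (B2$^*$) and uniformity.

For (BO), let $I\se B\cap X$ with $B\in\B$, so that $u(I)\le0$. If $u(X)\ge0$, then (U3) gives a member of $\B$ between $I$ and $X$. Otherwise it gives one between $X$ and $E$, as $u(E)=\infty$. In both cases this member is $X$-optimal.

Finite sets have index $-\infty$ and cofinite sets have index $\infty$, so all bases and cobases are infinite. None of these arguments uses the Axiom of Choice.
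\end{proof}

Adding $1$ or $-1$ to this index removes an element from each base or adds one to it. These are the operations $M^-$ and $M^+$ with which Bowler and Carmesin \cite{wild} obtained the first wild matroids. We shall need to perform such an operation on only some of the bases. Write $X\sim Y$ if the symmetric difference of $X$ and $Y$ is finite.

\begin{lem}\label{shift}
Let $u$ be an index on $E$, and let $\sigma$ be an integer-valued function on the subsets of $E$ that is constant on each $\sim$-class. Then $u+\sigma$ is an index.
\end{lem}
\begin{proof}
(U2) is clear, and it implies (U1) when $Y\sm X$ is finite. If $X\se Y$ and $Y\sm X$ is infinite, then $u(Y)\ge u(X)+d$ for every positive integer $d$. So $u(X)=-\infty$ or $u(Y)=\infty$, and (U1) holds for $u+\sigma$ in this case too.

Finally, suppose that $I\se X$ and that $u+\sigma$ takes the values $-\infty$ at $I$ and $\infty$ at $X$. Then so does $u$. Hence there is $Y$ between them with $u(Y)=0$, and $(u+\sigma)(Y)$ is finite.
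\end{proof}

Bases or infinite circuits are also chosen one class at a time in \cite{reconstruction,uniform}.

\section{Second construction: matroids in a strip}\label{strips}

Fix an integer $k\ge1$. Let $E$ be the disjoint union of sets $E_1,E_2,\dots$ of size $2k$, and let $S_n=E_1\cup\dots\cup E_n$, with $S_0=\emptyset$ and $S_\infty=E$. The \emph{height} of $X\se E$ at \emph{level} $n$ is
\[
h_n(X)=|X\cap S_n|-kn.
\]
We call $A\se E$ \emph{admissible} if $-k\le h_n(A)\le k$ for all $n$. A level $n$ is \emph{high} for $A$ if $n=0$ or $h_n(A)=k$, and \emph{low} for $A$ if $n=0$ or $h_n(A)=-k$. So if $n$ is high for $A$, then no admissible set has more elements in $S_n$ than $A$ has. If $n$ is low for $A$, then none has fewer.

Taking complements preserves admissibility and interchanges high and low levels. Any set lying between two admissible sets is admissible. The admissible sets form a closed subset of the compact space $2^E$. Hence unions and intersections of nonempty chains of admissible sets are admissible, and a set is included in an admissible set as soon as all its finite subsets are.

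\begin{lem}\label{extreme}
Let $A$ be admissible and let $Z\se A$.
\begin{enumerate}
\item Some admissible superset of $A$ has infinitely many high levels.
\item There is an admissible $A'$ with $Z\se A'\se A$ such that either $A'$ has infinitely many low levels, or $A'\sm S_m\se Z$ for the last low level $m$ of $A'$.
\end{enumerate}
\end{lem}
\begin{proof}
For the first part, take a maximal admissible superset of $A$. Its complement is infinite. So if it had a last high level $m$, we could add to it an element outside $S_m$.

For the second part, take $A'$ minimal among the admissible sets between $Z$ and $A$. If it has a last low level $m$, then $A'-x$ is admissible for every $x\in A'\sm S_m$. So every such $x$ is in $Z$.
\end{proof}

\begin{dfn}
An index $u$ on $E$ is \emph{compatible} if $u(A)\ge0$ for every admissible $A$ with infinitely many high levels, and $u(A)\le0$ for every admissible $A$ with infinitely many low levels. We write $\B(u)$ for the set of admissible sets $B$ with $u(B)=0$.
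\end{dfn}

If $u$ is compatible then so is $u^*$, and $\B(u^*)$ consists of the complements of the members of $\B(u)$. Since $u(X)=u(X\sm S_n)+|X\cap S_n|$, every index satisfies the following for each finite $n$:
\begin{equation}\label{compare}
\text{if }X\sm S_n\se Y\text{ and }|X\cap S_n|\le|Y\cap S_n|,\text{ then }u(X)\le u(Y).
\end{equation}

Call an admissible set \emph{oscillating} if it has infinitely many high levels and infinitely many low levels. Oscillating sets belong to $\B(u)$ for every compatible $u$. From one level to the next, we can make the height change by any integer between $-k$ and $k$. So for every admissible $A$ and every finite $n$, some oscillating set agrees with $A$ on $S_n$.

\begin{thm}\label{strip}
If $u$ is a compatible index, then $\B(u)$ is the set of bases of a matroid.
\end{thm}
\begin{proof}
We apply Lemma \ref{criterion}. Any oscillating set witnesses (B1).

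To prove (B2), let $B,B'\in\B(u)$ and $x\in B\sm B'$, say $x\in E_l$. Let $p$ be the last high level of $B$ with $p<l$. Let $q$ be the first low level of $B$ with $q\ge l$, or $q=\infty$ if there is none.

Consider any $y\in E_j\sm B$ with $p<j\le q$. Passing from $B$ to $B-x+y$ raises the height by one at the levels $n$ with $j\le n<l$, none of which is high. It lowers the height by one at the levels $n$ with $l\le n<j$, none of which is low. The other heights and the index do not change, so $B-x+y\in\B(u)$.

Suppose that $B'$ contains no such $y$. Then $B'\cap(S_q\sm S_p)\se B-x$. Since $p$ is high for $B$ and $x\notin S_p$, we also have $|B'\cap S_p|\le|(B-x)\cap S_p|$. If $q$ is finite, it follows that $|B'\cap S_q|<|B\cap S_q|$, which is impossible as $q$ is low for $B$. If $q=\infty$, then (\ref{compare}) gives $u(B')\le u(B-x)=-1$, which is also impossible. This proves (B2). Applying it to $u^*$ gives (B2$^*$).

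It remains to prove (BO). Let $I\se B\cap X$ with $B\in\B(u)$. By Zorn's Lemma there is a maximal $J$ such that $I\se J\se X$ and $J$ is included in an admissible set. Any member of $\B(u)$ that includes $J$ is $X$-optimal.

Apply the second part of Lemma \ref{extreme} to an admissible superset of $J$, with $Z=J$, and call the resulting set $A_1$. By the first part of that lemma, $A_1$ has an admissible superset of nonnegative index. So if $u(A_1)\le0$, then (U3) gives a member of $\B(u)$ including $A_1$, and we are done.

We may therefore assume that $u(A_1)>0$. By compatibility, $A_1$ has a last low level $m$, and so $A_1\sm S_m\se J$. Apply the second part of Lemma \ref{extreme} to $A_1$, with $Z=I\cup(A_1\cap S_m)$, and call the resulting set $A_2$.

We claim that $u(A_2)\le0$. If $A_2$ has infinitely many low levels, this follows from compatibility. Otherwise let $m'$ be its last low level. Since $A_2$ agrees with $A_1$ on $S_m$, we have $m'\ge m$. Thus $A_2\sm S_{m'}\se I\se B$. Moreover $|A_2\cap S_{m'}|\le|B\cap S_{m'}|$, because $m'$ is low for $A_2$. Now (\ref{compare}) gives $u(A_2)\le u(B)=0$, as claimed.

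By (U3) there is $B'\in\B(u)$ with $A_2\se B'\se A_1$. It includes $I$, and it agrees with $A_1$ on $S_m$. Suppose that $B'-x+y\in\B(u)$ for some $x\in B'\sm X$ and $y\in X\sm B'$. Then $x\in S_m$, since $B'\sm S_m\se J\se X$. As $m$ is low for $B'$, also $y\in S_m$, and hence $y\notin A_1$.

The set $A_1-x+y$ has the same heights as $B'-x+y$ up to level $m$, and the same heights as $A_1$ from there on. So it is an admissible set including $J+y$, contrary to the maximality of $J$. Thus $B'$ is $X$-optimal.
\end{proof}

We can now define our twinned pair. By Lemma \ref{limsup},
\[
u_k(X)=\limsup_{n\to\infty}h_n(X)-k
\]
is an index. It is compatible, and $\B(u_k)$ consists of the admissible sets with infinitely many high levels. Let $M_k$ be the matroid with these bases.

\begin{lem}\label{twinned}
$M_k$ and $M_k^*$ form a twinned pair. A matroid $L$ on $E$ lies between them provided that all its bases are admissible and all oscillating sets are among its bases.
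\end{lem}
\begin{proof}
By the first part of Lemma \ref{extreme}, the independent sets of $M_k$ are the subsets of admissible sets. So $M_k$ is finitary by compactness, and $M_k^*$ is cofinitary.

Let $L$ be as in the statement. On any finite set, every admissible set agrees with some oscillating set. So a finite set is independent in $L$ if and only if some admissible set includes it, and coindependent in $L$ if and only if some admissible set avoids it. Hence all such matroids $L$ have the same finite circuits and the same finite cocircuits. Both $M_k$ and $M_k^*$ are among them.
\end{proof}

\begin{lem}\label{lattice}
Every finite minor of $M_k$ is a lattice path matroid.
\end{lem}
\begin{proof}
Let $P$ be a minor with finite ground set $F$, given by a set $T$ as in (\ref{minor}). Pick a base $B$ of $M_k$ with $B\sm F=T$, and pick $n$ with $F\se S_n$. For $Y\se S_n$, the set $Y\cup(B\sm S_n)$ is a base of $M_k$ if and only if
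\[
|Y|=|B\cap S_n|\quad\text{and}\quad -k\le h_m(Y)\le k\text{ for all }m<n.
\]
Order $S_n$ so that the $S_m$ with $m<n$ are initial segments. Then these sets $Y$ are the bases of a lattice path matroid. The minor of this matroid on $F$ given by $T\cap S_n$ is $P$.
\end{proof}

\section{A matroid between twins with a prescribed minor}\label{planting}

Call a base $B$ of a matroid \emph{free} if $B-x+y$ is a base for all $x\in B$ and $y\notin B$. We shall use Lemma \ref{shift} to create free bases in the middle of the strip, and then discard some of them. The second step is justified by the following lemma, which extends the familiar operation of turning a free base into a circuit-hyperplane.

\begin{lem}\label{discard}
Let $L_0$ be a matroid, and let $\rho$ be the rank function, with values in $\{0,1,2,\dots\}\cup\{\infty\}$, of a finitary matroid on the same ground set. Let $r$ be a nonnegative integer such that every base $B$ of $L_0$ with $\rho(B)\le r$ is free. If the set $\B$ of bases $B$ of $L_0$ with $\rho(B)\ge r$ is nonempty, then it is the set of bases of a matroid.
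\end{lem}
\begin{proof}
We begin with a counting argument.
\begin{itemize}
\item[($*$)] Let $A$ and $A'$ be bases of $L_0$, and let $y\in A'\sm A$. If $\rho(A+y)$ is finite and at most $\rho(A')$, then $\rho(A-x+y)=\rho(A+y)$ for some $x\in A\sm A'$.
\end{itemize}
Suppose not. Then every element of $A\sm A'$ is a coloop of $A+y$ with respect to $\rho$. So $d=|A\sm A'|$ is finite, and $\rho((A\cap A')+y)=\rho(A+y)-d$. But $A'$ has only $d-1$ further elements. This gives $\rho(A')<\rho(A+y)$, a contradiction.

Now we check the conditions of Lemma \ref{criterion}. Let $B,B'\in\B$. If $\rho(B)>r$, then every base of $L_0$ of the form $B-x+y$ is in $\B$. So (B2) and (B2$^*$) for this pair are inherited from $L_0$. Assume therefore that $\rho(B)=r$, so that $B$ is free.

For (B2), let $x\in B\sm B'$. If $\rho(B-x)=r$, then any $y\in B'\sm B$ will do. Otherwise $\rho(B-x)=r-1<\rho(B')$, so some $y\in B'$ has $\rho(B-x+y)=r$. This $y$ is neither in $B-x$ nor equal to $x$, so it is as required.

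For (B2$^*$), let $y\in B'\sm B$. If $\rho(B+y)=r+1$, then any $x\in B\sm B'$ will do. Otherwise $\rho(B+y)=r\le\rho(B')$, and ($*$) provides a suitable $x$.

For (BO), let $I\se B\cap X$ with $B\in\B$. Let $A$ be a base of $L_0$ that includes $I$ and is $X$-optimal in $L_0$. If $A\in\B$ we are done, so suppose that $\rho(A)<r$. Then $A$ is free, and optimality implies that $A\sm X$ or $X\sm A$ is empty.

Pick $y\in B$ with $\rho(A+y)=\rho(A)+1$. By ($*$) there is $x\in A\sm B$ with $\rho(A-x+y)=\rho(A)+1$. Since $A$ is free, $A-x+y$ is a base of $L_0$, and it still includes $I$. After at most $r$ such steps we reach a member $A'$ of $\B$ that includes $I$, and for which one of $A'\sm X$ and $X\sm A'$ is finite.

An exchange witnessing that $A'$ is not $X$-optimal in $\B$ keeps $I$ and removes an element from each of these two sets. So finitely many such exchanges lead to an $X$-optimal member of $\B$ including $I$.
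\end{proof}

\begin{thm}\label{plant}
Let $K$ be a matroid on a finite set $F$, and let $k>2|F|$. Then some matroid between $M_k$ and $M_k^*$ has a minor isomorphic to $K$.
\end{thm}
\begin{proof}
We may assume that $F\se E_1$. Let $r$ be the rank of $K$. Pick $T\se E\sm F$ with $k-r$ elements in $E_1$ and $k$ elements in each other $E_n$. Then $h_n(T)=-r$ for all $n\ge1$. Let $O=E\sm(T\cup F)$.

By Lemma \ref{shift}, we obtain an index $u$ by setting
\[
u(X)=\begin{cases}u_k(X)+k&\text{if }X\sim T,\\ u_k(X)&\text{otherwise.}\end{cases}
\]
If $X\sim T$, then $h_n(X)$ is eventually constant, and its eventual value is
\begin{equation}\label{value}
u(X)=|X\sm T|-|T\sm X|-r.
\end{equation}
Such a set has index $k$ if it has infinitely many high levels, and index $-k$ if it has infinitely many low levels. So $u$ is compatible. By Theorem \ref{strip}, there is a matroid $L_0$ whose set of bases is $\B(u)$.

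Let
\[
\rho(X)=r_K(X\cap F)+|X\cap O|.
\]
This is the rank function of the direct sum of $K$, the free matroid on $O$, and the matroid of rank zero on $T$.

Suppose that $B\in\B(u)$ and that $\rho(B)$ is finite. Then $B\sm T$ is finite. So is $T\sm B$, since otherwise the heights of $B$ would tend to $-\infty$. Thus $B\sim T$, and in particular $B$ is not oscillating.

If moreover $\rho(B)\le r$, then $|B\sm T|\le|F|+r$, and so $|T\sm B|\le|F|$ by (\ref{value}). Hence for all $n\ge 1$ we have
\[
-k<-r-|F|\le h_n(B)\le|F|<k.
\]
A single exchange alters each height by at most one and preserves the index. So $B$ is free.

By Lemma \ref{discard}, the sets $B\in\B(u)$ with $\rho(B)\ge r$ are the bases of a matroid $L$. They are all admissible, and every oscillating set $B$ is among them, as it has $\rho(B)=\infty$. So $L$ lies between $M_k$ and $M_k^*$ by Lemma \ref{twinned}.

Finally, let $Z\se F$. Then $T\cup Z$ is admissible, with $u(T\cup Z)=|Z|-r$ and $\rho(T\cup Z)=r_K(Z)$. So $T\cup Z$ is a base of $L$ if and only if $Z$ is a base of $K$. By (\ref{minor}), $K$ is a minor of $L$.
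\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
List the finite matroids up to isomorphism as $K_1,K_2,\dots$. For each $i$, Theorem \ref{plant} gives a number $k_i$ and a matroid $L_i$ between $M_{k_i}$ and $M_{k_i}^*$ with a minor isomorphic to $K_i$. Make the ground sets for distinct $i$ disjoint, and let
\[
M=\bigoplus_i M_{k_i}\qquad\text{and}\qquad L=\bigoplus_i L_i.
\]
The circuits and cocircuits of a direct sum are those of its summands. So $M$ is finitary, $M$ and $M^*$ form a twinned pair, and $L$ lies between them.

A finite minor of $M$ is a direct sum of finitely many finite minors of the $M_{k_i}$, so it is a lattice path matroid by Lemma \ref{lattice}. The finite minors of $M^*$ are the duals of these, and so are lattice path matroids too. Each $K_i$ is isomorphic to a minor of $L_i$, and hence to a minor of $L$.
\end{proof}

The matroid $L$ in the proof of Theorem \ref{plant} is wild. To see this, take a base $Z$ of $K$ and some $y\in O$. The set $(T\cup Z)+y$ is dependent but admissible, so it includes an infinite circuit, all but finitely many of whose elements are in $T\sm E_1$. On the other hand, $E_1\cup(E\sm T)$ is a base, and the fundamental cocircuit of any $x\in E_1$ with respect to it is $(T\sm E_1)+x$.

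Our proof relies on the freedom to exchange arbitrary elements in the middle of the strip, and it gives no binary example. So the following special case of Question \ref{question} remains.

\begin{oque}[\cite{problems}]
If neither member of a twinned pair has a $U_{2,4}$-minor, can a matroid between them have one?
\end{oque}

\end{document}
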